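# Abelian subgroups in strongly dependent theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every infinite group definable in a saturated model of a strongly dependent theory has an infinite definable abelian subgroup. For superstable theories this is a theorem of Berline and Lascar. The main step is an indecomposability theorem for groups of finite exponent which uses no rank. We also show that in any dependent theory, a definable group of finite exponent is locally finite if its underlying set has a definable linear order.

## Annotated content

§0 Introduction

§1 External expansions and stabilizers

> [Naming externally definable sets preserves strong dependence, even when repeated transfinitely. Stabilizers of global types are intersections of externally definable groups.]

§2 Fixed types

> [A group of finite exponent with no proper subgroup of finite index fixes a point in every non-empty closed invariant set of types. The ordered case follows.]

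§3 Free elements

> [Strong dependence says that an element depends on only finitely many members of an independent family. Modulo a suitable subgroup, we obtain a uniform bound.]

§4 Products of conjugacy classes

> [The indecomposability theorem.]

§5 Abelian subgroups

> [A counterexample to the main theorem would give the independence property.]

## §0 Introduction

Strongly dependent theories were introduced in [Sh:783, §3] as a counterpart of superstability for dependent theories. They include the superstable theories and the theories of finite dp-rank. In [Sh:783, §4] Shelah set out to extend to dependent theories the classical theorem on the existence of infinite abelian subgroups. He showed that a definable group with an infinite abelian subgroup has a definable one. He also showed that a group with finite centralizers and infinitely many conjugacy classes is not strongly$^+$ dependent. Strong$^+$ dependence is much more restrictive than strong dependence: it fails for every infinite ordered abelian group [KS13, §2]. We prove the existence theorem for all strongly dependent theories.

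**0.1 Theorem.** *Let $T$ be strongly dependent and let $G$ be an infinite group definable in $\mathfrak C^{\rm eq}$, where $\mathfrak C$ is the monster model. Then $G$ has an infinite definable abelian subgroup.*

The same then holds in every $\aleph_0$-saturated model.

The conclusion was known for $\omega$-stable groups ([Re75], [Ch79]), superstable groups [BL86] and groups in o-minimal structures [Pi88]. For dp-minimal groups it follows from Wagner's theorem that they are virtually nilpotent [Wa24], which builds on work of Simon and of Stonestrom [St23].

The proof starts with the classical reduction to a group of odd exponent with finite centralizers. In a superstable theory, the Lascar inequalities then make every non-trivial conjugacy class generic, and Reineke's argument produces an involution. Here there is no additive rank and no descending chain condition. So we must exclude a group with a long chain of subgroups, each of which looks as large as the whole group.

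By the solution of the restricted Burnside problem, every member of such a chain contains a finitely generated perfect group with no finite quotients. In §§3–4 we show that boundedly many conjugacy classes cover a non-trivial quotient of its normal closure. Thus a word $a^{x_1}\cdots a^{x_k}$ can be given any value in this quotient by small changes of the $x_i$. Doing this at many levels of the chain gives the independence property.

Theorem 4.3 is modelled on the indecomposability theorems of Zilber and Berline–Lascar. The halving argument in 3.5 is a relative of the subadditivity of dp-rank [KOU13]. For the use of Rosenthal compacta in dependent groups, as in §2, see [CS18]. Shelah's expansion theorem [Sh:783, §1] is used throughout.

**Notation.** We include the imaginary sorts of $T$ in $\mathfrak C$. Parameter sets are small, and "type-definable" means over a small set. We write $a^g=g^{-1}ag$ and $X^Y=\{x^y:x\in X,\ y\in Y\}$. A global type is *$B$-invariant* if $\mathrm{Aut}(\mathfrak C/B)$ preserves it. For group translations we say *fixed*.

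Recall that $T$ is strongly dependent if there are no formulas $\varphi_i(z,v_i)$ and tuples $d_{i,s}$ ($i,s<\omega$) such that for each $\eta\in{}^\omega\omega$ some $z$ satisfies $\varphi_i(z,d_{i,s})$ exactly when $s=\eta(i)$. Equivalently, given infinitely many sequences mutually indiscernible over $B$ and a finite tuple $z$, one of the sequences is indiscernible over $Bz$. See [Sh:863] or [Si15, Ch. 4].

**0.2 Fact.** Let $T$ be dependent.

1. [Sh:783, §1] The expansion of a model by all externally definable relations eliminates quantifiers.
2. [Sh:783, §4] A definable group with an infinite abelian subgroup has an infinite definable abelian subgroup.
3. (Shrinking; [Sh:715, 3.2], [Si15, §3.3].) For every formula $\xi(w_1,\dots,w_k;v)$ there is $n$ with the following property. For every indiscernible sequence $(c_i)$ and every $d$, the index set can be cut into at most $n$ convex pieces so that, for $i_1<\dots<i_k$, the truth value of $\xi(c_{i_1},\dots,c_{i_k};d)$ depends only on the pieces containing the $i_j$.

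Call a group *F-perfect* if it has no proper subgroup of finite index.

**0.3 Fact.**

1. (Hall–Kulatilaka [HK64], Kargapolov.) An infinite locally finite group has an infinite abelian subgroup.
2. (Shunkov [Shu72].) A periodic group containing an involution with finite centralizer is locally finite.
3. (Restricted Burnside problem; Zelmanov [Ze91], with the Hall–Higman reduction.) A finitely generated group of finite exponent has a least subgroup of finite index. Hence a group of finite exponent which is not locally finite has a non-trivial finitely generated F-perfect subgroup.
4. (Neumann [Ne54].) No group is a finite union of subgroups of infinite index.

## §1 External expansions and stabilizers

**1.1 Context.** $T$ is dependent and $G$ is a definable group.

**1.2 Definition.** 1) A set $X\subseteq M^k$ is *externally definable by* $\varphi(x,v)$ if $X=\varphi(M,d)$ for some $d$ in an elementary extension of $M$. Equivalently, on each finite subset of $M^k$, the set $X$ agrees with an instance of $\varphi$ over $M$.

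2) A complete theory $T'\supseteq T$ with the same sorts is an *external expansion* of $T$ if every relation definable in a model of $T'$ is externally definable in the reduct to $T$. By the second formulation in (1), this does not depend on the model.

**1.3 Observation.**

1. Expanding a model of $T$ by constants and externally definable relations gives an external expansion.
2. The relation "external expansion of" is transitive and is preserved by unions of chains.
3. External expansions preserve dependence and strong dependence.

*Proof.* Part (1) is 0.2(1), and (2) follows from the definition. For (3), replace each formula of a forbidden pattern by a $T$-formula which defines it externally. □

When we pass to an external expansion, we first name the parameters in use and then take a new monster model.

**1.4 Observation.** 1) Let $\mathcal E$ be a family of subgroups of $G$, all externally definable by one formula. For some $e$, the intersection of any finitely many members of $\mathcal E$ is the intersection of at most $e$ of them. Also, $\bigcap\mathcal E$ is externally definable.

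2) The normalizer of an externally definable subgroup is externally definable.

*Proof.* 1) The first assertion is the Baldwin–Saxl lemma [BS76]. If $g_i\in E_j$ exactly when $i\ne j$, then the products of distinct $g_i$ show that the $E_j$ are independent sets, and dependence bounds their number. For the second assertion, on each finite set $\bigcap\mathcal E$ agrees with an intersection of $e$ members.

2) Use 0.2(1). □

For a global type $r(w)$ and a formula $\psi(x,w,v)$, with $x$ ranging over $G$, put
$$E(\psi,r)=\{g\in G:\ (\psi(hg,w,d)\leftrightarrow\psi(h,w,d))\in r\text{ for all }h\in G\text{ and all }d\}.$$
For an indiscernible sequence $(c_i)_{i\in\mathbb R}$, the *limit type at $s$* is
$$r_s=\lim_{i\to s^-}\mathrm{tp}(c_i/\mathfrak C).$$

**1.5 Observation.**

1. $E(\psi,r)$ is an externally definable subgroup.
2. Suppose a coordinate of $w$ ranges over $G$. The stabilizer of $r$ under left translation of this coordinate is an intersection of groups $E(\psi,r)$. The same holds for right translation.
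3. For an open interval $J$, the group $\bigcap_{s\in J}E(\psi,r_s)$ is type-definable over the sequence and the parameters of $G$ and $\psi$.
4. Let $(c_i)_{i\in\mathbb R}$ be a Morley sequence over $B$ of a $B$-invariant type $r$. A $B$-definable bijection which fixes $r$ fixes every $r_s$.

*Proof.* 1) It is the stabilizer of the externally definable set $\{(h,d):\psi(h,w,d)\in r\}$ under right translation of $h$. Apply 0.2(1).

2) Write $w=(w_0,w')$. Use the formulas $\chi(xw_0,w',v)$ for left translation and $\chi(w_0x^{-1},w',v)$ for right translation.

3) For fixed $g,h,d$, the set of $i\in J$ at which $\psi(hg,c_i,d)$ and $\psi(h,c_i,d)$ disagree has at most $n$ convex components, where $n$ depends only on $\psi$. So $g$ lies in the intersection if and only if, for all $h,d$, this set has at most $n$ elements. This is a type-definable condition on $g$.

4) Take a sequence of indices increasing to $s$, and apply the bijection to every other term. The result is again a Morley sequence of $r$. It is indiscernible, so it has a limit type. □

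**1.6 Claim.** *Let $T$ be strongly dependent. There are no non-empty type-definable sets $Z_i$, infinite type-definable sets $U_i$ and definable functions $f_i$ $(i<\omega)$ such that $f_i$ maps $U_i\times Z_{i+1}$ into $Z_i$ with finite fibres.*

*Proof.* Suppose there are. By compactness, choose successively definable sets $Z_0'\supseteq Z_0$, $U_i'\supseteq U_i$ and $Z'_{i+1}\supseteq Z_{i+1}$ such that $f_i$ maps $U_i'\times Z'_{i+1}$ into $Z_i'$ with fibres of bounded size. Let $\varphi_i(z,u)$ say that $u\in U_i'$ and
$$z=f_0(u_0,f_1(u_1,\dots,f_i(u,z')\dots))$$
for some $u_j\in U_j'$ ($j<i$) and $z'\in Z'_{i+1}$. For each $z$, only finitely many $u$ satisfy $\varphi_i(z,u)$.

Take non-constant sequences $(u_{i,s})_{s<\omega}$ in the $U_i$, mutually indiscernible over all the parameters. By compactness some $z$ satisfies every $\varphi_i(z,u_{i,0})$. Then none of the sequences is indiscernible over $z$ and the parameters, a contradiction. □

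## §2 Fixed types

**2.1 Context.** $T$ is dependent. $G$ is a definable group satisfying $x^n=1$, and it acts definably on a definable set $X$. Also, $\Delta\le G$ is small, and $Z$ is a non-empty closed set of global types on $X$ which $\Delta$ maps to itself.

**2.2 Claim.** *$\Delta$ preserves a probability measure on the clopen subsets of $Z$.*

*Proof.* By compactness we may assume that $\Delta$ is countable, and replace $Z$ by the Stone space $Z_0$ of a countable $\Delta$-invariant algebra of clopen sets. Let $P$ be the compact metrizable space of probability measures on $Z_0$.

The translates of a clopen set are instances of one formula, so no infinite family of them is independent. By Rosenthal's theorem [Ro74] and diagonalization, every sequence in $\Delta$ has a subsequence which converges pointwise on $Z_0$. By dominated convergence it also converges pointwise on $P$.

Let $Q\subseteq P$ be a minimal non-empty closed convex invariant set, and let $Y$ be the closure of its set of extreme points. The action on $Y$ is minimal and proximal [Gl76, Ch. III]. So every constant map $Y\to Y$ is in the pointwise closure of $\Delta$. By the preceding paragraph and the Bourgain–Fremlin–Talagrand theorem [BFT78], each constant map is the pointwise limit of a *sequence* from $\Delta$.

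It suffices to show that $|Y|=1$. Suppose not. Then $Y$ has no isolated point, since otherwise minimality would make it finite and proximality would make it a point.

Fix $z\in Y$. Call $(x,y)\in Y^2$ *good* if there is a sequence $(g_k)$ in $\Delta$ such that $g_kz\to x$, and $g_ky_k\to x$ whenever $y_k\to y$. The set of good pairs is analytic.

For each $x$, the set of $y$ with $(x,y)$ good is comeagre. Indeed, let $(g_k)$ converge pointwise to the constant $x$. For each rational $\varepsilon>0$, the closed sets
$$\{y:d(g_ky,x)\le\varepsilon\text{ for all }k\ge k_0\}\qquad(k_0<\omega)$$
cover $Y$, so the union of their interiors is dense and open. If $y$ lies in this union for every $\varepsilon$, then $(x,y)$ is good.

By the Kuratowski–Ulam theorem there are $x\ne z$ and $y$ such that $(x,y)$ and $(y,x)$ are both good. Let $(g_k)$ and $(h_k)$ be the respective witnesses. Then $h_kz\to y$, so $g_kh_kz\to x$, so $h_kg_kh_kz\to y$, and so on. Thus $z=(g_kh_k)^nz\to x$, a contradiction. □

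**2.3 Claim.** *If $\Delta$ is F-perfect, it fixes some type in $Z$.*

*Proof.* Let $\mu$ be given by 2.2, and let $U$ be clopen. The translates of $U$ have finite VC-dimension, so they are totally bounded for the distance $\mu(U_1\triangle U_2)$. Hence $\Delta$ acts by isometries on their compact completion. The closure of its image in the isometry group is a compact group of finite exponent.

Complex linear groups of finite exponent are finite (Burnside), so by the Peter–Weyl theorem this compact group is residually finite. Hence $\Delta$ acts trivially. That is, $\mu(U\triangle\gamma U)=0$ for all $\gamma\in\Delta$. So every type in the support of $\mu$ is fixed. □

**2.4 Conclusion.** *Let $T$ be dependent, and let $G$ be a definable group whose underlying set has a definable linear order $<$, not necessarily compatible with multiplication.*

1. *If $G$ has finite exponent, it is locally finite.*
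2. *If $G$ is infinite, it has an infinite definable abelian subgroup.*

*Proof.* 1) Otherwise $G$ has a non-trivial small F-perfect subgroup $\Gamma$, by 0.3(3). By 2.3, some global type $p(w)$ on $G$ is fixed by right translation by $\Gamma$. The relation "$(wx<wy)\in p$" is then a left-invariant linear order on $\Gamma$. A non-trivial periodic group has no such order.

2) If the exponent is infinite, saturation gives an element of infinite order. Otherwise use (1) and 0.3(1). In both cases finish by 0.2(2). □

## §3 Free elements

**3.1 Context** (for §§3–4).

- (a) $T$ is strongly dependent and $G$ is a definable group of finite exponent.
- (b) $\Lambda\le G$ is small, and $K\le G$ is type-definable and normalized by $\Lambda$.
- (c) Every externally definable subgroup of $G$ which includes $\Lambda$ includes $K$.
- (d) $\Gamma\le K$ is non-trivial, finitely generated and F-perfect.
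- (e) $\Delta=\langle\Gamma^\Lambda\rangle$ and $W=\langle\Delta^K\rangle$.
- (f) $M$ is a small model containing $\Lambda$, $\Delta$ and the parameters of $G$ and $K$.

The group $\Gamma$ is perfect, since its abelianization is finite. So $\Delta$ is perfect, and it is also F-perfect. Both $\Delta$ and $W$ are subgroups of $K$ normalized by $\Lambda$. We do not assume that $W$ is type-definable.

**3.2 Observation.**

1. Let $E$ be an intersection of externally definable subgroups. Then $\bigcap_{g\in\Lambda}E^g$ is normalized by $\Lambda$ and $K$. In particular, $\Delta\subseteq E$ implies $W\subseteq E$.
2. A global type fixed by left (or right) translation of a coordinate by $\Delta$ is fixed in the same way by $W$.
3. Some global type $p$ on $G$ is finitely satisfiable in $\Delta$ and fixed by left and right translation by $W$.

*Proof.* 1) We may assume that $E$ is externally definable. By 1.4, so is the normalizer of $\bigcap_gE^g$. This normalizer includes $\Lambda$, so it includes $K$ by 3.1(c).

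2) Use (1) and 1.5(2).

3) Apply 2.3 to $\Delta\times\Delta$ acting on the types finitely satisfiable in $\Delta$, and then use (2). □

Fix such a type $p$.

**3.3 Definition.** For $B\supseteq M$, a family $(u_i)$ of elements of $G$ is *free over $B$* if $(\gamma_iu_i)_i\equiv_B(u_i)_i$ for all choices of $\gamma_i\in\Delta$.

Freeness has finite character. A family is free over $B$ if and only if each member is free over $B$ together with the other members. If $\bar u$ is free over $B$ and $c$ realizes a $B$-invariant type over $B\bar u$, then $\bar u$ is free over $Bc$.

**3.4 Claim.** *If $(u_i)_{i<\omega}$ is free over $B$ and $z$ is a finite tuple, then some $u_i$ is free over $Bz$.*

*Proof.* Otherwise, for each $i$ there is a formula $\varphi_i$ over $B$ such that
$$Y_i=\{\alpha\in\Delta:\ \models\varphi_i(z,\alpha u_i)\}$$
is neither $\emptyset$ nor $\Delta$. Since $\Delta$ is F-perfect, $Y_i$ has infinitely many right translates. By freeness, for any $(\beta_i)\in\Delta^\omega$ there is $z'$ such that
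$$\models\varphi_i(z',\alpha u_i)\iff\alpha\in Y_i\beta_i\qquad(i<\omega,\ \alpha\in\Delta).$$

Fix $i$. Choose $\alpha_{i,s},\beta_{i,s}\in\Delta$ so that $Y_i\beta_{i,s}$ differs at $\alpha_{i,s}$ from every $Y_i\beta_{i,t}$ with $t>s$. At each step, take a point which separates two of the remaining translates, keep an infinite side, and choose $Y_i\beta_{i,s}$ from the other side. By Ramsey's theorem we may assume that the truth value of $\alpha_{i,s}\in Y_i\beta_{i,t}$ depends only on whether $s<t$, $s=t$ or $s>t$.

Given $\eta\in{}^\omega\omega$, take $z'$ for $\beta_i=\beta_{i,2\eta(i)+1}$. Then $\varphi_i(z',\alpha_{i,2s}u_i)$ and $\varphi_i(z',\alpha_{i,2s+1}u_i)$ disagree exactly when $s=\eta(i)$. This contradicts strong dependence. □

Claim 3.4 gives no bound on the number of members of a free family on which $z$ depends. The next claim gives a bound for elements of $W$ taken modulo a subgroup.

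**3.5 Main Claim.** *There are $m<\omega$, a set $B_0\supseteq M$ and a subgroup $N\le G$, type-definable over $B_0$, such that:*

- *(a) $\Lambda$ and $K$ normalize $N$, and $\Delta\not\subseteq N$;*
- *(b) if $B\supseteq B_0$, the family $(y_1,\dots,y_m)$ is free over $B$, and $t\in W$, then there is $l$ such that for every $\gamma\in\Delta$ some $t'\in Nt$ satisfies $(\gamma y_l,t')\equiv_B(y_l,t)$.*

*Proof.* We find an element $z$ which depends on a free element $x$ and has no room to depend on two free elements in its place. We then record the coset $Nt$ in boundedly many copies of $z$.

**Stage A: an almost maximal configuration.** A *test* is a formula $\varphi(z,u,v)\wedge\neg\varphi(z,\gamma u,v)$, where $\varphi$ is over $M$, $\gamma\in\Delta$, and $z,u$ range over $G$. A sequence of tests $(\theta_i)_{i<k}$ is *realizable* if there are $z$, $(u_i)_{i<k}$ and $(b_i)_{i<k}$ such that each $\theta_i(z,u_i,b_i)$ holds and $(u_i)$ is free over $M$ and all the $b_i$.

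By compactness and 3.4, the tree of realizable sequences has no infinite branch. It has a node of length one: take $z=u\models p|M$. So some realizable sequence of length $k\ge0$ can be extended by one test but not by two.

Realize such an extension. We get a finite tuple $c=(z,\bar u,x,b)$ with $\bar u\in G^k$, a formula $\varphi$ over $M$ and $\gamma_0\in\Delta$ with the following properties.

**(A1)** $(\bar u,x)$ is free over $Mb$, and $\varphi(z,x,b)\wedge\neg\varphi(z,\gamma_0x,b)$ holds.

**(A2)** Suppose $(z',\bar u',b')\equiv_M(z,\bar u,b)$, $C\supseteq Mb'$, and $(\bar u',y,y')$ is free over $C$. Then $y$ or $y'$ is free over $Cz'$.

Indeed, a failure of (A2) would give an extension by two tests.

**Stage B: the group $N$.** By 2.3, some $M$-invariant global extension of $\mathrm{tp}(\bar u,x,b/M)$ is fixed by $\Delta^{k+1}$. Take a Morley sequence of it, add $z$-coordinates, and apply Ramsey's theorem and compactness. This gives an $M$-indiscernible sequence $I=(c_i)_{i\in\mathbb R}$ in $\mathrm{tp}(c/M)$ whose $(\bar u,x,b)$-part is such a Morley sequence.

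Put $B_0=M\cup I$. Let $r_s$ be the limit types of $I$, and let $r_s^-$ be their restrictions to $(\bar u,x,b)$. These types are $B_0$-invariant. By 1.5(4) and 3.2(2), $r_s^-$ is fixed by left translation by $W$ of $x$ or of any $u_i$.

Let $\psi(h,c)$ be $\varphi(z,hx,b)$, and put
$$E_s=E(\psi,r_s),\qquad N_0=\bigcap_{|s|<1}E_s,\qquad N=\bigcap_{g\in\Lambda}N_0^g.$$
By 1.5(3), $N_0$ and $N$ are type-definable over $B_0$. By (A1), $\gamma_0\notin E_s$. Together with 3.2(1), this proves (a).

Each order automorphism of $\mathbb R$ induces an automorphism of $\mathfrak C$ which permutes the $E_s$ accordingly. So 1.4(1) applies to the $E_s$, say with bound $e$. One of $E_1,\dots,E_{e+1}$ includes the intersection of the others. By these automorphisms, the same holds in the same position for any $e+1$ increasing indices. Hence:

**(B)** If $g\in E_{s'}$ for $e$ values $s'<s$ and for $e$ values $s'>s$, then $g\in E_s$.

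Let $E$ be the intersection of the $E_s$ for $e$ values of $s$ in $(-2,-1)$ and $e$ values in $(1,2)$. Then $E$ is externally definable, and $E\subseteq N_0$ by (B).

**Stage C: boundedly many copies determine a coset of $E$.** There is a finite $S\subseteq\mathbb R$ with the following property.

**(C)** Choose $c_s'=(z'_s,\bar u'_s,x'_s,b'_s)$ for $s\in S$, one after another, each realizing $r_s$ over $B_0$ and the earlier choices. If $\delta\in G$ and
$$(z'_s,\delta x'_s,b'_s)_{s\in S}\equiv_{B_0}(z'_s,x'_s,b'_s)_{s\in S},$$
then $\delta\in E$.

Let $n_0\ge1$ bound the number of changes of truth value of $\psi(h,\cdot)$ along an indiscernible sequence. Let $\xi(w_0,\dots,w_{2n_0};g)$ be the formula
$$(\exists h\in G)\bigwedge_{j\le 2n_0}\neg\bigl(\psi(hg,w_j)\leftrightarrow\psi(h,w_j)\bigr),$$
and let $n_1$ be its bound from 0.2(3). Let $S$ consist of $2n_0n_1+1$ points below $-2$ and the same number above $2$.

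Insert each $c_s'$ into $I$ immediately before $c_s$. The resulting sequence $I'$ is indiscernible. So for fixed $h$, the truth value of $\psi(h,c_s')$ differs from its value in $r_s$ for at most $n_0$ elements $s\in S$. The same holds for $\psi(h\delta,c'_s)$, compared with the value of $\psi(h,\cdot)$ in $r_s$: apply the argument to the image of $I'$ under an automorphism witnessing the hypothesis of (C). Therefore $\xi(\cdots;\delta)$ fails on any $2n_0+1$ inserted terms.

Cut $I'$ into at most $n_1$ pieces for $\xi$ and $\delta$. Some piece contains $2n_0+1$ inserted terms below $-2$. Then $\xi(\cdots;\delta)$ fails on all increasing tuples from this piece. So for each $h$, the formulas $\psi(h\delta,\cdot)$ and $\psi(h,\cdot)$ disagree on only finitely many of its terms. Hence $\delta\in E_s$ for all $s$ in an interval below $-2$. The same holds above $2$. Now (B) gives $\delta\in E$.

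**Stage D: one copy costs at most half of a free family.**

**(D)** Let $(y_j)_{j\in J}$ be free over $B'\supseteq B_0$, with $|J|$ even, and let $t\in W$. Let $(z',\bar u',x',b')$ realize $r_s$ over $B'$, $t$ and the $y_j$. Then a subfamily of size $|J|/2$ is free over $B'\cup\{z',t^{-1}x',b'\}$.

Since $t\in W$, the tuple $(\bar u',t^{-1}x',b')$ also realizes $r_s^-$ over $B'$ and the $y_j$. This type is $B_0$-invariant and is fixed by $\Delta$ in each coordinate $u_i$. So $\bar u'$ and the $y_j$ together form a free family over $C'=B'\cup\{t^{-1}x',b'\}$.

Divide $J$ into two halves, and suppose neither is free over $C'z'$. In each half, choose a member which is not free over $C'z'$ and the rest of that half. Let $C$ consist of $C'$ and all the $y_j$ other than these two. Then the two chosen members contradict (A2).

**Stage E: proof of (b).** Let $e'\ge1$ be the bound of 1.4(1) for the conjugates of $E$, and put $m=2^{e'|S|}$. Let $B$, $\bar y$ and $t$ be as in (b).

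Fix a finite non-empty $F\subseteq\Lambda$. Choose $g_1,\dots,g_{e'}\in F$ with $\bigcap_jE^{g_j}=\bigcap_{g\in F}E^g$, and put $t_j=g_jtg_j^{-1}\in W$.

Apply (D) once for each pair $(j,s)$ with $j\le e'$ and $s\in S$. Each time use $t_j$, and realize $r_s$ over everything chosen so far. At the end, some $y_l$ is free over $B$ and all the triples $(z'_{j,s},t_j^{-1}x'_{j,s},b'_{j,s})$.

For $\gamma\in\Delta$, let $\sigma$ be an automorphism which fixes $B$ and these triples and sends $y_l$ to $\gamma y_l$. Put $t'=\sigma(t)$ and $\delta=t't^{-1}$. Then
$$\sigma(x'_{j,s})=g_j\delta g_j^{-1}x'_{j,s}.$$
By (C), $\delta\in E^{g_j}$ for every $j$. Thus
$$(\gamma y_l,t')\equiv_B(y_l,t)\quad\text{and}\quad t't^{-1}\in\bigcap_{g\in F}N_0^g.$$

The index $l$ depends on $F$ but not on $\gamma$. One value of $l$ occurs for cofinally many $F$. Since $N_0$ is type-definable, compactness gives (b) for this $l$. □

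## §4 Products of conjugacy classes

Keep Context 3.1, and let $m$, $B_0$ and $N$ be as in 3.5.

Call a subgroup $K_1$ *admissible* if it is type-definable, $\Delta\subseteq K_1\subseteq K$, and both $\Lambda$ and $K$ normalize it. An admissible group includes $W$. For $a\in W$, let $R(a,K_1)$ be the least normal subgroup of $K_1$ modulo which $a$ commutes with $\Delta$. It is the normal closure of $\{a^\gamma a^{-1}:\gamma\in\Delta\}$.

**4.1 Claim.** *For every admissible $K_1$ there is an admissible $K_2\subseteq K_1$ with the following property. For any $a_1,\dots,a_m\in W$ there is $l$ such that, with $Z=\prod_{j\ne l}a_j^{K_1}$, every small $A\subseteq R(a_l,K_2)$ satisfies $rA\subseteq NZ$ for some $r\in Z$.*

*Proof.* **Stage A: the group $K_2$.** Let $K_1$ be defined over $B_1\supseteq B_0$. Let $(e_i)_{i\in\mathbb R}$ be a Morley sequence of $p$ over $B_1$, with limit types $p_s$. These types concentrate on $K_1$. By 1.5(4) they are fixed by $\Delta$ on both sides.

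Let $E$ be the intersection of the right stabilizers of all the $p_s$, and put
$$K_2=K_1\cap\bigcap_{g\in\Lambda}E^g.$$
By 1.5 and 3.2(1), $K_2$ is admissible.

**Stage B: the index $l$.** Let $\bar a=(a_1,\dots,a_m)$ be given. Disjoint intervals of the sequence are mutually indiscernible over $B_1$. By strong dependence, some open interval is indiscernible over $B_1\bar a$. Restrict to it and reindex it by $\mathbb R$. Let $B$ consist of $B_1\bar a$ and this sequence.

By 0.2(3), the truth value of any $\theta(e_{i_1},\dots,e_{i_m},d)$ is constant when each $i_j$ is sufficiently close to $j$ from below. So the Morley product of any of the types $p_1,\dots,p_m$ does not depend on the order. It is the limit of the corresponding tuples $(e_{j+\varepsilon})_j$ as $\varepsilon\to0^-$.

Let $\bar y$ realize $p_1\otimes\dots\otimes p_m$ over $B$. Each $y_j$ realizes $p_j$ over $B$ and the other coordinates, so $\bar y$ is free over $B$. Apply 3.5(b) to
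$$t=a_1^{y_1}\cdots a_m^{y_m}$$
to obtain $l$. Write $a=a_l$, $y=y_l$ and $f=a^y$.

For $|\varepsilon|<1/2$ put $v_\varepsilon=\prod_{j\ne l}a_j^{e_{j+\varepsilon}}$, and let $q$ be the limit type of $(v_\varepsilon)$ at $0$. This type is $B$-invariant and concentrates on $Z$. It is fixed by conjugation by $K_2$, since the $p_j$ are fixed by right translation by $K_2$.

We have $t=vf$, where
$$v=\prod_{j<l}a_j^{y_j}\prod_{j>l}a_j^{y_jf^{-1}}.$$
As $f\in W\subseteq K_2$, the element $v$ realizes $q|By$.

Fix $\gamma\in\Delta$ and put $w=(a^\gamma a^{-1})^y$. Take $t'\in Nt$ with $(\gamma y,t')\equiv_B(y,t)$, and write $t'=v'a^{\gamma y}$. Then $(\gamma y,v')\equiv_B(y,v)$. Since $q$ is $B$-invariant and $\gamma\in B$, the element $v'$ also realizes $q|By$. Thus
$$v'\equiv_{By}v\quad\text{and}\quad v'w\in Nv.\tag{$*$}$$

**Stage C: $w$ stabilizes $q$ modulo $N$.** For global types on $G$, write $q_1\sim q_2$ if over every small set they have realizations in the same right coset of $N$. This is an equivalence relation. It is preserved by right translation and by conjugation by $K$. We show that $qw\sim q$.

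For tuples from $G$ and $C\supseteq B_0$, write $(x_k)\approx_C(x_k')$ if an automorphism over $C$ carries each $Nx_k$ to $Nx'_k$. By compactness this relation has finite character, both in the tuple and in $C$. By $(*)$, $vw\approx_{By}v$.

Put $C=B_1\bar ay$, so that $w\in\mathrm{dcl}(C)$. The sequence $(v_\varepsilon)$ is indiscernible over $C$, because $\mathrm{tp}(y/B)$ is finitely satisfiable in $\{e_i:|i-l|<1/2\}$. It stays indiscernible over $C$ when $v$ is inserted immediately before $v_0$. Hence, for every $\varepsilon$, we have $v_\varepsilon w\approx v_\varepsilon$ over $C$ and all the other terms.

Let $\varepsilon_k$ increase to $0$. Multiplying one term of $(v_{\varepsilon_k})_k$ on the right by $w$ preserves its $\approx_C$-class. As $w\in\mathrm{dcl}(C)$, we may repeat this for finitely many terms, and then, by finite character, for all odd terms.

So there is an automorphic image $(v'_k)$ of $(v_{\varepsilon_k})$ with
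$$v'_k\in Nv_{\varepsilon_k}\quad(k\text{ even}),\qquad v'_k\in Nv_{\varepsilon_k}w\quad(k\text{ odd}).$$
This sequence is indiscernible, so it has a global limit type $q'$. The even terms give $q'\sim q$ and the odd terms give $q'\sim qw$.

**Stage D.** The set $\{h\in K:qh\sim q\}$ is a subgroup normalized by $K_2$. It contains $(a^\gamma a^{-1})^y$ for every $\gamma\in\Delta$. Since $y\in K_1$ normalizes $K_2$, it includes $R(a,K_2)^y$.

Given $A$, let $r_0$ realize $q$ over $BAy$. The set $NZ$ is type-definable over $B$, so $r_0A^y\subseteq NZ$. Conjugation by $y^{-1}$ preserves $N$ and $Z$, so $r=r_0^{y^{-1}}$ is as required. □

**4.2 Claim.** *For every admissible $K_1$ there is $a\in\Delta$ with $\Delta\subseteq N\cdot R(a,K_1)$.*

*Proof.* Put $N_1=N\cap K_1$. Call $P\trianglelefteq K_1$ *prime* if $N_1\subseteq P$, $\Delta\not\subseteq P$, and for all $A,A'\trianglelefteq K_1$,
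$$[A,A']\subseteq P\ \Longrightarrow\ A\subseteq P\text{ or }A'\subseteq P.$$

We first show that there are no $m$ pairwise incomparable primes. Suppose $P_1,\dots,P_m$ are such. By primeness, $A_j=W\cap\bigcap_{i\ne j}P_i$ is not included in $P_j$. Again by primeness, $A_j$ does not commute with $\langle\Delta^{K_1}\rangle$ modulo $P_j$. The centralizer of $A_j$ modulo $P_j$ is normal in $K_1$, so it does not include $\Delta$. Choose $a_j\in A_j$ and $\gamma_j\in\Delta$ with $a_j^{\gamma_j}a_j^{-1}\notin P_j$.

Let $l$ and $Z$ be given by 4.1. Then $Z\subseteq P_l$, and for some $r\in Z$,
$$r\,a_l^{\gamma_l}a_l^{-1}\in NZ\cap K_1=N_1Z\subseteq P_l.$$
This contradicts the choice of $a_l$.

Let $\mathcal P$ be the set of normal subgroups of $K_1$ which include $N_1$ and are maximal subject to not including $\Gamma$. Each $P\in\mathcal P$ is prime: if $A,A'\not\subseteq P$, then $\Gamma\subseteq AP\cap A'P$, so $\Gamma=[\Gamma,\Gamma]\subseteq[A,A']P$. The members of $\mathcal P$ are pairwise incomparable, so $\mathcal P$ is finite.

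The $\Lambda$-conjugates of a prime are prime. Distinct conjugates are incomparable, because $\Lambda$ is periodic. Hence $\mathcal P^\Lambda=\{P^g:P\in\mathcal P,\ g\in\Lambda\}$ is finite.

For $P\in\mathcal P^\Lambda$, the elements of $\Delta$ which commute with $\Delta$ modulo $P$ form a subgroup. It is proper, since $\Delta$ is perfect and $\Delta\not\subseteq P$. So it has infinite index. By 0.3(4), some $a\in\Delta$ lies in none of these subgroups.

Suppose $N_1R(a,K_1)$ fails to include some $\Gamma^g$ with $g\in\Lambda$. As $\Gamma$ is finitely generated, Zorn's lemma extends $N_1R(a,K_1)$ to a member of $\mathcal P^\Lambda$. This contradicts the choice of $a$. □

**4.3 Theorem** (Indecomposability). *In Context 3.1 there are a type-definable subgroup $N$, normalized by $\Lambda$ and $K$ and not including $W$, an element $a\in W$ and $k<\omega$ such that*
$$W\subseteq N\,a^{g_1K}\cdots a^{g_kK}\qquad\text{for all }g_1,\dots,g_k\in\Lambda.$$

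*Proof.* Take $N$ as above and $k=2m$. Let $K_2$ be given by 4.1 for $K_1=K$, and let $a$ be given by 4.2 for $K_2$. Since $\Lambda$ normalizes $\Delta$, $N$ and $K_2$, we have $\Delta\subseteq N\cdot R(a',K_2)$ for every $\Lambda$-conjugate $a'$ of $a$ or $a^{-1}$.

Let $X$ be a product of the $K$-classes of $m$ such elements $a'$. Conjugacy classes of $K$ commute as sets. So 4.1, after multiplication by an element of the omitted class, gives $r\in W$ with $r\Delta\subseteq NX$.

The set $r^{-1}NX$ is type-definable and includes $\Delta$, so $p$ concentrates on it. Since $W$ fixes $p$, the type $p$ concentrates on $wNX$ for every $w\in W$.

Now let $X_1=a^{g_1K}\cdots a^{g_mK}$ and $X_2=a^{g_{m+1}K}\cdots a^{g_{2m}K}$. For $w\in W$, the type $p$ concentrates on both $NX_1$ and $wNX_2^{-1}$. These sets therefore meet, and $w\in NX_1X_2$. □

## §5 Abelian subgroups

Suppose that Theorem 0.1 fails for $T$ and $G$.

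**5.1 Claim.** *We may assume that $G$ has finite odd exponent, that every non-identity element has finite centralizer, and that no infinite subgroup is locally finite.*

*Proof.* By 0.2(2), $G$ has no infinite abelian subgroup. By compactness its abelian subgroups have bounded order, so it has finite exponent.

Choose an abelian subgroup $A$ of maximal order such that $C=C_G(A)$ is infinite. For $c\in C\setminus A$, the group $C_C(c)=C_G(\langle A,c\rangle)$ is finite. The set $\{x\in C:[c,x]\in A\}$ is a union of at most $|A|$ cosets of this group. So in $C/A$ every non-identity element has finite centralizer.

Replace $G$ by $C/A$. By 0.3(1), no infinite subgroup is locally finite. By 0.3(2), there are no involutions. □

The centralizers have bounded order, so these properties persist in external expansions.

**5.2 Claim.** *After passing to an external expansion, there is an infinite type-definable $H\le G$ with the following property. In every further external expansion, any two infinite type-definable subgroups of $H$ have infinite intersection.*

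*Proof.* Otherwise put $H_0=G$ and choose, in successive external expansions, infinite type-definable $U_i,H_{i+1}\le H_i$ with finite intersection. Multiplication $U_i\times H_{i+1}\to H_i$ has finite fibres. The union of the expansions is strongly dependent by 1.3, and this contradicts 1.6. □

**5.3 Definition.** 1) A *pair* $(\Lambda,K)$ consists of a small infinite $\Lambda\le H$ and an infinite type-definable $K\le H$ normalized by $\Lambda$.

2) The pair *splits* if there are $k<\omega$, a definable $D\subseteq G^k$ and an infinite type-definable $K^*\le K$ with the following property. For every $\bar g\in\Lambda^k$, the coset $\bar gK^k$ includes a left coset of $(K^*)^k$ contained in $D$ and a left coset of $(K^*)^k$ disjoint from $D$. Here the powers are Cartesian.

**5.4 Claim.** *In some external expansion there is a pair which splits in no further external expansion. Every such pair satisfies 3.1(c).*

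*Proof.* Suppose there is none. We construct increasing external expansions and pairs $(\Lambda_\alpha,K_\alpha)$ for $\alpha<|T|^+$. Start with $K_0=H$ and any countably infinite $\Lambda_0\le H$.

At step $\alpha$, pass to an expansion in which the pair splits, with witnesses $k_\alpha$, $D_\alpha$ and $K_\alpha^*$. Let $\Lambda_{\alpha+1}$ be generated by $\Lambda_\alpha$ and the coordinates of representatives of the required cosets. Put
$$K_{\alpha+1}=\bigcap_{g\in\Lambda_{\alpha+1}}(K_\alpha^*)^g.$$
This group is infinite, by 5.2 and compactness. At limit stages take the union of the $\Lambda_\alpha$ and the intersection of the $K_\alpha$.

Work in the union of these expansions. Each $D_\alpha$ is externally definable by a formula of the original theory $T$. So there are $\alpha_0<\alpha_1<\cdots$ with the same $k$ and the same formula.

Let $\bar g\in\Lambda_{\alpha_i}^k$. Inside $\bar gK_{\alpha_i}^k$ there is a coset $\bar g'K_{\alpha_{i+1}}^k$, with $\bar g'\in\Lambda^k_{\alpha_{i+1}}$, which is contained in $D_{\alpha_i}$. There is also one disjoint from $D_{\alpha_i}$. Hence the sets $D_{\alpha_i}$ are independent, contrary to the dependence of $T$.

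For the last assertion, suppose $E\supseteq\Lambda$ is an externally definable subgroup and $h\in K\setminus E$. Name $E$ and $h$. The group $E\cap H$ includes $\Lambda$, so it is infinite. By 5.2, $K^*=K\cap E$ is infinite. For $g\in\Lambda$ we have $gK^*\subseteq E$ and $ghK^*\cap E=\emptyset$. So the pair splits, a contradiction. □

Fix an expansion and a pair as in 5.4. By 5.1 and 0.3(3), $K$ has a non-trivial finitely generated F-perfect subgroup $\Gamma$. We are now in Context 3.1. Let $\Delta$, $W$ and $p$ be as in §3, and let $N$, $a$ and $k$ be as in 4.3.

**5.5 Claim.** *There is an infinite type-definable $K^*\le K$, normalized by $W$ and not including $W$, such that*
$$W\subseteq K^*a^{g_1K}\cdots a^{g_kK}\qquad\text{for all }\bar g\in\Lambda^k.$$

*Proof.* If $N\cap K$ is infinite, take $K^*=N\cap K$.

Otherwise $N\cap K$ is a finite normal subgroup of $K$, and it is trivial because centralizers are finite. Then $W=a^{g_1K}\cdots a^{g_kK}$ for all $\bar g\in\Lambda^k$. In particular $W$ is type-definable, and $p$ concentrates on $W$. It suffices to find a non-trivial proper type-definable normal subgroup of $W$, since such a subgroup is infinite.

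Write $x\simeq y$ for conjugacy in $G$, and put
$$K^*=\{h\in W:\ (hy\simeq y)\in p(y)\}.$$
Since $W$ fixes $p$ on both sides, $K^*$ is a normal subgroup of $W$. For $h\in W$ we have
$$h\in K^*\iff(\exists x\in W)\ \bigwedge_{\delta\in\Delta}hx\delta\simeq x\delta.\tag{$**$}$$
For the forward direction, let $x$ realize $p$ over the parameters involved. For the converse, finite satisfiability gives $(hxy\simeq xy)\in p$, and $xp=p$. By $(**)$, $K^*$ is type-definable.

*$K^*$ is proper.* This is Reineke's argument. Suppose $K^*=W$, and let $B\supseteq M$ define $W$. Take $h\models p|B$ and any $y\models p|Bh$. Then $hy\simeq y$. Also $\delta h\simeq h$ for all $\delta\in\Delta$, so $yh\simeq h$ by finite satisfiability. As $hy\simeq yh$, we get $y\simeq h$.

Next, $p^{-1}=p$. Indeed, $p^{-1}$ is also fixed by $W$ on both sides. For any $B'\supseteq B$, take $v'\models p^{-1}|B'$ and $v\models p|B'v'$. Then $vv'\models p|B'$, since $pv'=p$. Each formula over $B'$ true of $vv'$ is true of some $\delta v'$ with $\delta\in\Delta$, so it belongs to $p^{-1}$.

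Thus $y^{-1}$ also realizes $p|Bh$, and $y^{-1}\simeq h\simeq y$. If $y^g=y^{-1}$, then $g^2$ centralizes $y$. Since the exponent is odd, so does $g$, and hence $y=1$. This is impossible, because $p$ is fixed by non-trivial translations.

*$K^*$ is non-trivial.* Suppose $K^*=1$. By $(**)$, if $x,x'\in W$ and $x\delta\simeq x'\delta$ for all $\delta\in\Delta$, then $x=x'$. By compactness, finitely many $\delta_1,\dots,\delta_e$ suffice.

Let $j$ be least such that the equivalence relation "$x\delta_i\simeq x'\delta_i$ for all $i\le j$" on $W$ has only finite classes. Since $W$ is infinite, $j\ge1$. Let $U_0$ be an infinite class of the relation for $j-1$.

Then $U=U_0\delta_j\setminus\{1\}$ is an infinite type-definable subset of $W$ which meets each conjugacy class in a finite set. Centralizers are finite, so the map
$$U\times W\to W,\qquad(u,w)\mapsto u^w$$
has finite fibres. This contradicts 1.6, with $U_i=U$ and $Z_i=W$ for all $i$. □

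**Proof of Theorem 0.1.** Let $K^*$ be given by 5.5, and take $w_0\in W\setminus K^*$. Choose a definable $D_0\supseteq K^*$ disjoint from $K^*w_0$. Put
$$f(\bar x)=a^{x_1}\cdots a^{x_k},\qquad D=f^{-1}(D_0).$$

Let $\bar g\in\Lambda^k$. By 5.5, the coset $\bar gK^k$ contains a point at which $f$ takes a value in $K^*$, and a point at which it takes a value in $K^*w_0$.

For $\bar x\in\bar gK^k$, each $a^{x_i}$ lies in $W$, so it normalizes $K^*$. Hence $f(\bar x\bar h)\in K^*f(\bar x)$ for every $\bar h\in(K^*)^k$. Thus $\bar gK^k$ includes a left coset of $(K^*)^k$ contained in $D$ and one disjoint from $D$. So $(\Lambda,K)$ splits, contrary to its choice. □

**5.6 Conclusion.** *Let $T$ be strongly dependent.*

1. *Every infinite definable group has a non-identity element with infinite centralizer.*
2. *An infinite definable group with no proper infinite definable subgroup is abelian.*
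3. *No model of $T$ interprets an infinite group whose abelian subgroups have bounded order.*

Part (1) strengthens [Sh:783, 4.5]: it drops the assumption on conjugacy classes, and it replaces strong$^+$ dependence by strong dependence. Part (3) applies, for example, to the non-cyclic free Burnside groups of odd exponent at least $665$ [Ad79].

**5.7 Question.** Does Theorem 0.1 hold for all dependent theories? By 2.4 it holds when the group has a definable linear order. As far as we know, the question is open even for stable theories.
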